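\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{conj}{Conjecture}
\newtheorem{corollary}[conj]{Corollary}
\newtheorem{theorem}[conj]{Theorem}
\newtheorem{lem}[conj]{Lemma}
\newtheorem{prop}[conj]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[conj]{Remark}

\title{Linear recolouring diameter near the connectivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take two proper colourings of a connected $n$-vertex graph, and try to turn one into the other by recolouring one vertex at a time.
It is known that if the graph has maximum degree $\Delta\ge 3$, then this is possible with $\Delta+1$ colours, unless one of the colourings admits no change at all.
We prove that $Cn$ steps suffice, where $C$ is an absolute constant. This answers a question of Bousquet, Feuilloley, Heinrich, and Rabie, and it extends to list colourings.
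We also prove that for graphs of treewidth $d$, a linear number of steps suffices with $d+3$ colours. This number of colours is optimal, and the result confirms a conjecture of Bartier et al.\ for all chordal graphs.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices. The \emph{$k$-recolouring graph} of $G$ has the proper $k$-colourings of $G$ as its vertices, and two colourings are adjacent when they differ at a single vertex. We call such a change a \emph{step}, and distances between colourings are measured in this graph. A vertex of $G$ is \emph{frozen} in a colouring if no step can recolour it, and a colouring is \emph{frozen} if all vertices are frozen in it.

The $k$-recolouring graph of a $d$-degenerate graph is connected whenever $k\ge d+2$~\cite{CHJ,DFFV}. In particular, this holds when $d$ is the maximum degree or the treewidth. Complete graphs show that $d+1$ colours are not enough. Nevertheless, Feghali, Johnson, and Paulusma~\cite{FJP} proved that if $G$ is connected and has maximum degree $\Delta\ge3$, then all of its unfrozen $(\Delta+1)$-colourings lie in one component, whose diameter is $O(n^2)$.

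Distances in the recolouring graph bound from below the mixing time of the Glauber dynamics, and in general one cannot hope for fewer than $n$ steps. How close to the connectivity thresholds do linearly many steps suffice?
\begin{enumerate}
\item\label{q:degree}
Are any two unfrozen $(\Delta+1)$-colourings at distance $O(n)$, with a constant that does not depend on $\Delta\ge 3$?
\item\label{q:treewidth}
How many colours are needed to guarantee linear diameter for graphs of treewidth $d$?
\end{enumerate}
We answer both questions.

Our approach is related to a recent argument of Cames van Batenburg, Haxell, Kang, and Wdowinski~\cite{CHKW}, who bounded the reconfiguration diameter of independent transversals by a quantity that does not involve the maximum degree. Their argument has two ingredients. First, the order in which the parts receive their final vertices is chosen greedily, so that the part treated next is obstructed no more than the average remaining part. Second, an existence theorem that survives the deletion of all blocked options supplies a common midpoint. We apply a similar greedy choice to the leaves of a shallow forest, and this is what removes the dependence on $\Delta$ in Question~\ref{q:degree}. The second ingredient loosely resembles the extension statements that we use for both questions.

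\subsection{Maximum degree}

Question~\ref{q:degree} was posed by Bousquet, Feuilloley, Heinrich, and Rabie~\cite{BFHR}. Our first main result is a positive answer.

\begin{theorem}\label{thm:degree}
There is an absolute constant $C$ with the following property. If $G$ is a connected graph on $n$ vertices with maximum degree $\Delta\ge3$, then any two unfrozen $(\Delta+1)$-colourings of $G$ are at distance at most $Cn$.
\end{theorem}

The previous bounds were $O(n^2)$, from~\cite{FJP}, and $\Delta^{O(\Delta)}n$, from~\cite{BFHR}. The assumption $\Delta\ge3$ is needed, since the $3$-recolouring graph of a path has quadratic diameter~\cite{BJLPP}. With $\Delta+2$ colours no vertex is ever frozen, and in that case Cambie, Cames van Batenburg, and Cranston~\cite{CCC} proved that the diameter is less than $2n$; see~\cite{CvB} for recent lower bounds.

We prove Theorem~\ref{thm:degree} for list colourings, to which the definitions above extend in the obvious way. Cambie, Cames van Batenburg, Cranston, van den Heuvel, and Kang~\cite{CCCHK} extended the quadratic bound of~\cite{FJP} to all list assignments with $|L(v)|\ge\deg(v)+1$. We show that long paths of vertices with small lists are the only source of superlinear distances. Call a vertex \emph{thin} if $|L(v)|\le3$, and call each component of the subgraph induced by the thin vertices a \emph{thread}.

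\begin{theorem}\label{thm:list}
There is an absolute constant $C$ with the following property. Let $G$ be a connected graph on $n$ vertices with maximum degree at least $3$, and suppose that $|L(v)|\ge\deg(v)+1$ for every vertex $v$. Then any two unfrozen $L$-colourings of $G$ are at distance at most
$$
C\Bigl(n+\sum_{P\ \mathrm{thread}}|P|^2\Bigr),
$$
where $|P|$ is the number of vertices of $P$. In particular, the distance is at most $Cn$ if $G$ has minimum degree at least $3$.
\end{theorem}

In Theorem~\ref{thm:degree} all lists have size $\Delta+1\ge4$, so there are no threads. For every graph $G$ there are lists for which Theorem~\ref{thm:list} is tight up to the value of $C$ (Remark~\ref{rem:tight}).

\subsection{Treewidth}

Question~\ref{q:treewidth} is closely tied to the following conjecture.

\begin{conj}[Bartier, Bousquet, Feghali, Heinrich, Moore, Pierron~\cite{BBFHMP}]\label{conj:d3}
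If $k\ge d+3$, then the $k$-recolouring graph of every $d$-degenerate graph on $n$ vertices has diameter $O(n)$.
\end{conj}

Our second main result proves this statement, for each fixed $d$, with treewidth in place of degeneracy. The two parameters coincide on chordal graphs, so Conjecture~\ref{conj:d3} holds for that class.

\begin{theorem}\label{thm:treewidth}
For every $d$ there is a constant $C_d$ with the following property. If $G$ has treewidth at most $d$ and $k\ge d+3$, then any $k$-colouring of $G$ can be turned into any other by a sequence of steps that recolours each vertex at most $C_d$ times.
\end{theorem}

With $d+2$ colours the diameter is $O(n^2)$~\cite{BB18}, and it can be quadratic for chordal graphs for every $d\ge1$~\cite{BJLPP}. So the answer to Question~\ref{q:treewidth} is exactly $d+3$.

A linear bound with $2d+2$ colours follows from a theorem of Bousquet and Perarnau~\cite{BP} on degenerate graphs, and Wang and Lu~\cite{WL} lowered this to $2d+1$ for treewidth $d$. Bartier, Bousquet, and Heinrich~\cite{BBH} proved the case $d=2$ of Theorem~\ref{thm:treewidth}; see~\cite{GLLMW} for related work on $K_{2,3}$-minor-free graphs. Bousquet and Bartier~\cite{BB19} obtained a linear bound with $d+4$ colours for chordal graphs, but with a constant that depends on the maximum degree. There are also bounds in terms of the maximum average degree (see~\cite{ZL} and the references there), but this parameter can be close to $2d$ for graphs of treewidth $d$. We do not settle Conjecture~\ref{conj:d3} in general.

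\subsection{Organization}
Section~\ref{sec:spare} contains the greedy ordering argument. In Section~\ref{sec:degree} we use it to prove Theorem~\ref{thm:list}, and hence Theorem~\ref{thm:degree}. Section~\ref{sec:treewidth}, which can be read independently, is devoted to Theorem~\ref{thm:treewidth}.

\section{Linear diameter when spare colours are nearby}\label{sec:spare}

In this section and the next, all list assignments satisfy $|L(v)|\ge\deg(v)+1$ for every $v$. Thus every proper partial colouring extends greedily to an $L$-colouring. A vertex is \emph{spare} if $|L(v)|\ge\deg(v)+2$. A spare vertex is never frozen.

We often fix the colours outside a set $X$ and recolour only inside $X$. This amounts to recolouring $G[X]$ from the \emph{residual lists}, obtained by deleting from each list the colours of the neighbours outside $X$. Passing to residual lists does not decrease the difference between list size and degree. So the standing assumption is preserved, and spare vertices remain spare.

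The first part of the next lemma is the ``ladder'' of~\cite{BFHR}.

\begin{lem}\label{lem:ladder}
Fix an $L$-colouring of $G$, and let $v_0v_1\cdots v_r$ be an induced path.
\begin{enumerate}[label=(\alph*)]
\item If $v_r$ is unfrozen, then there is a sequence of at most $r+1$ steps at distinct vertices of the path that ends by recolouring $v_0$.
\item If $v_r$ is spare, then any given colour $c$ can be removed from the whole path by at most $(r+1)^2$ steps at vertices of the path.
\end{enumerate}
\end{lem}

\begin{proof}
If $v$ is frozen, then its neighbours have distinct colours, all belonging to $L(v)$. So once exactly one neighbour of $v$ has changed its colour, the old colour of that neighbour is available for $v$.

For (a), let $j$ be least such that $v_j$ is unfrozen. As the path is induced, we can recolour $v_j,v_{j-1},\ldots,v_0$ in this order. For (b), consider $i=0,1,\ldots,r$ in turn, and apply (a) to $v_i\cdots v_r$ whenever $v_i$ currently has colour $c$.
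\end{proof}

We now order the vertices greedily, as in~\cite{CHKW}, averaging over colour classes as in~\cite{CCC}. The difficulty is that a vertex which has received its final colour is no longer available for use in Lemma~\ref{lem:ladder}. We therefore finalize only vertices on which no other vertex depends.

\begin{theorem}\label{thm:spare}
Let $G$ be a graph on $n$ vertices in which every vertex is within distance $r$ of a spare vertex. Then any two $L$-colourings of $G$ are at distance at most $\bigl((r+1)^3+1\bigr)n$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\alpha$ and $\beta$ be $L$-colourings. Take a breadth-first search forest whose roots are the spare vertices. The path in this forest from any vertex to its root is a shortest path of $G$. It is therefore induced, and it has at most $r+1$ vertices. Let $\Lambda$ be the set of vertices that have no children. Every vertex lies on the path from some member of $\Lambda$ to its root, so $n\le(r+1)|\Lambda|$.

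For each colour $c$, put $A_c=\alpha^{-1}(c)$ and $B_c=\Lambda\cap\beta^{-1}(c)$. Since
$$
\sum_c|A_c|=n\le(r+1)|\Lambda|=(r+1)\sum_c|B_c|,
$$
there is a colour $c$ with $B_c\ne\varnothing$ and $|A_c|\le(r+1)|B_c|$.

For each $v\in A_c$ in turn, use Lemma~\ref{lem:ladder}(b) to remove $c$ from the path between $v$ and its root. Each application leaves its path free of $c$ and changes nothing off the path, so in the end no vertex has colour $c$. Now give colour $c$ to all vertices of the independent set $B_c$. The number of steps so far is at most
$$
(r+1)^2|A_c|+|B_c|\le\bigl((r+1)^3+1\bigr)|B_c|.
$$

The current colouring agrees with $\beta$ on $B_c$. Pass to $G-B_c$ with the residual lists. As $B_c\subseteq\Lambda$, every remaining vertex keeps its path to its root, and that root is still spare. The induction hypothesis finishes the proof.
\end{proof}

\section{Linear diameter with $\Delta+1$ colours}\label{sec:degree}

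Here we prove Theorem~\ref{thm:list}. The graph may have no spare vertex at all. Our plan is to select well-spread subgraphs on four vertices and to show that, at the cost of a constant factor, they can be treated as if they were deleted. Their neighbours then become spare, and Theorem~\ref{thm:spare} applies. Local changes are provided by the following result, which we apply only to subgraphs consisting of a bounded number of vertices and at most one thread.

\begin{theorem}[Cambie, Cames van Batenburg, Cranston, van den Heuvel, Kang~\cite{CCCHK}]\label{thm:quadratic}
Let $F$ be a connected graph on $m$ vertices with maximum degree at least $3$, and suppose that $|L(v)|\ge\deg(v)+1$ for every vertex $v$. Then any two unfrozen $L$-colourings of $F$ are at distance $O(m^2)$.
\end{theorem}

All constants hidden in $O(\cdot)$ in this section are absolute.

\subsection{Two special cases}

To \emph{cap} a spare vertex $v$, add a new triangle, join $v$ to one of its vertices, and give the three new vertices a list of four new colours. The standing assumption on the lists still holds. Every colouring of the new graph is unfrozen, because two of the new vertices are spare. Every sequence of steps in the new graph restricts to one in the old graph. Hence Theorem~\ref{thm:quadratic} gives the following.

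\begin{corollary}\label{cor:quadratic}
If $F$ is a connected graph on $m$ vertices that has a spare vertex, then any two $L$-colourings of $F$ are at distance $O(m^2)$.
\end{corollary}

Complete graphs need a separate argument.

\begin{lem}\label{lem:complete}
If $G=K_n$ and all lists have size $n$, then any two unfrozen $L$-colourings are at distance at most $27n$.
\end{lem}

\begin{proof}
Call a pair $(x,c)$ \emph{special} if $c\in L(x)$ and $c\notin L(y)$ for some vertex $y$. If we fix the colour $c$ at $x$, then $y$ is spare in $G-x$. By Theorem~\ref{thm:spare} with $r=1$, two colourings that contain the same special pair are at distance at most $9n$.

If $y$ is unfrozen in a colouring, then $L(y)$ is not the set of $n$ colours in use, so some colour in use lies outside $L(y)$. Hence the two given colourings contain special pairs $(x,c)$ and $(x',c')$, respectively. If $x\ne x'$ and $c\ne c'$, then some colouring contains both pairs, and the distance is at most $18n$.

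Otherwise, choose $y$ with $c\notin L(y)$, and then choose $e\in L(y)\setminus L(x)$. The pair $(y,e)$ is special, and $y\ne x$ and $e\ne c$. If $x=x'$, then $e\ne c'$ because $c'\in L(x)$. If $c=c'$, then $y\ne x'$ because $c\in L(x')$. In both cases $(y,e)$ lies in a colouring together with $(x,c)$, and in a colouring together with $(x',c')$. So the distance is at most $27n$.
\end{proof}

\subsection{The general case}

Let $G$ and $L$ be as in Theorem~\ref{thm:list}. Cap every spare vertex of $G$ once, and extend the two given colourings arbitrarily. This multiplies the number of vertices by at most $4$ and does not change the threads. So it suffices to treat the resulting graph, which we again call $G$. If it is complete, then nothing was capped and Lemma~\ref{lem:complete} applies. We assume from now on that $G$ is not complete, and we write
$$
W=n+\sum_{P\ \mathrm{thread}}|P|^2 .
$$
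Thin vertices have degree at most $2$, so each thread is a path with at most two neighbours outside it.

A \emph{hub} is a vertex of degree at least $3$ that has two nonadjacent neighbours. Every vertex $v$ that is not thin is a hub or is adjacent to one. Indeed, if $\deg(v)\le2$, then $v$ was capped or belongs to an added triangle, and the claim is clear. If $\deg(v)\ge3$ and $v$ is not a hub, then $N[v]$ is a clique. Since $G$ is connected and not complete, some neighbour of $v$ has a neighbour outside $N[v]$, and is thus a hub.

Choose a maximal set of hubs with pairwise distances at least $5$, and call its members \emph{centres}. For each centre $w$, choose three neighbours $x,y,z$ such that $x$ and $y$ are nonadjacent, and call $\{w,x,y,z\}$ a \emph{core}. By construction:
\begin{itemize}
\item the closed neighbourhoods of the cores are pairwise disjoint; and
\item every vertex that is not thin is within distance $5$ of a centre.
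\end{itemize}
A core $H$ is \emph{warm} in a colouring if it contains an unfrozen vertex. This depends only on the colours on $N[H]$. The next lemma is the robust existence statement that we need.

\begin{lem}\label{lem:robust}
However the neighbours of a core $H$ are coloured, $H$ can be coloured so that it is warm.
\end{lem}

\begin{proof}
Colour $z$ greedily. The residual lists of $x,w,y$ on the induced path $xwy$ contain subsets $L_x,L_w,L_y$ of sizes $2,3,2$. If $L_x\cap L_y\ne\varnothing$, give $x$ and $y$ the same colour. Otherwise $|L_x\cup L_y|=4$, and we can colour $x$ and $y$ so that one of them has a colour outside $L_w$. Either way, two colours remain available for $w$.
\end{proof}

Let $G'$ be obtained from $G$ by deleting all cores. The vertices of $G'$ keep their full lists, so every neighbour of a core is spare in $G'$.

\begin{lem}\label{lem:local}
Let $\varphi$ be an $L$-colouring of $G$, and let $X$ be a connected set of vertices that contains a warm core. Let $\psi$ be an $L$-colouring of $G'$ that agrees with $\varphi$ outside $X$. Then $O(|X|^2)$ steps lead from $\varphi$ to a colouring that agrees with $\psi$ on $G'$, in which every core that meets $X$ or was warm in $\varphi$ is warm.
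\end{lem}

\begin{proof}
Let $X^+$ be the union of $X$ and all cores $H$ with $N[H]\cap X\ne\varnothing$. There are at most $|X|$ such cores, so $|X^+|\le5|X|$. Define a colouring $\varphi'$ as follows. Use $\psi$ on $G'$, use $\varphi$ on the cores outside $X^+$, and use Lemma~\ref{lem:robust} on each core inside $X^+$. If a core lies outside $X^+$, then no colour in its closed neighbourhood has changed. So $\varphi'$ is proper, and the required cores are warm in it.

The graph $G[X^+]$ is connected and has a vertex of degree at least $3$. The colourings $\varphi$ and $\varphi'$ agree outside $X^+$, and each has an unfrozen vertex in $X^+$. Now apply Theorem~\ref{thm:quadratic} to $G[X^+]$ with the residual lists.
\end{proof}

As in~\cite{BFHR}, we begin by spreading unfrozen vertices over the graph.

\begin{lem}\label{lem:warm}
From every unfrozen $L$-colouring of $G$, one can reach in $O(W)$ steps a colouring in which all cores are warm.
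\end{lem}

\begin{proof}
Fix a centre $w_0$, and apply Lemma~\ref{lem:ladder}(a) to a shortest path from $w_0$ to an unfrozen vertex. This takes at most $n$ steps. Afterwards $w_0$ is unfrozen, since the last step can be reversed.

Assign each vertex that is not thin to a centre within distance $5$, with each centre assigned to itself. Call two centres \emph{linked} if two vertices assigned to them, one to each, are adjacent or are both adjacent to the same thread. Since $G$ is connected, the links form a connected graph on the centres. Take a spanning tree of this graph, rooted at $w_0$. Each thread gives rise to at most one link.

Process the edges of the tree from the root outwards. When we come to the edge from a centre $w$ to its child $w'$, the core of $w$ is already warm. There is a connected set $X$ that contains this core and $w'$, with $|X|\le15+|P|$ if the link comes from a thread $P$, and $|X|\le15$ otherwise. Apply Lemma~\ref{lem:local}, with $\psi$ the current colouring of $G'$. This makes the core of $w'$ warm, and warm cores stay warm. The total number of steps is $O(W)$.
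\end{proof}

\begin{lem}\label{lem:deleted}
Any two $L$-colourings of $G'$ are at distance $O(W)$ as colourings of $G'$.
\end{lem}

\begin{proof}
In this proof, ``spare'' refers to $G'$. Let $Z$ be the set of vertices within distance $4$ in $G'$ of a spare vertex. Every vertex of $G'$ that is not thin belongs to $Z$. To see this, follow a path of length at most $5$ to a centre, and stop just before it first enters a core.

Let $\beta$ be the target colouring. We first give the vertices outside $Z$ their target colours, one thread at a time. Let $P$ be a thread such that $P'=V(P)\cap V(G')$ is nonempty. A core can contain only ends of $P$, so $P'$ induces a path. Let $X$ consist of $P'$ and its at most two neighbours in $G'$. These neighbours are not thin, so they lie in $Z$. If $P'$ contains no spare vertex, then it is not adjacent to a core, and therefore it does have a neighbour in $G'$. In that case, add to $X$ a shortest path in $G'$ from this neighbour to a spare vertex.

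Now $X$ is connected and contains a spare vertex. Moreover, $|X|\le|P|+6$ and $X\setminus P'\subseteq Z$. Keep the current colours outside $X$, use $\beta$ on $P'$, and extend greedily to $X\setminus P'$. By Corollary~\ref{cor:quadratic}, this colouring can be reached by $O(|P|^2)$ steps inside $X$. These steps affect other threads only within $Z$.

After all threads have been treated, the colouring agrees with $\beta$ outside $Z$. A shortest path from a vertex of $Z$ to the set of spare vertices stays in $Z$. So Theorem~\ref{thm:spare} with $r=4$ applies to $G'[Z]$ with the residual lists, and at most $126n$ further steps suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Lemma~\ref{lem:warm}, it is enough to join two colourings $\alpha$ and $\beta$ in which all cores are warm. Lemma~\ref{lem:deleted} joins their restrictions to $G'$ by $O(W)$ steps. We imitate each of these steps in $G$ while keeping all cores warm. A step at a vertex $u$ that is adjacent to no core can simply be carried out. If $u$ is adjacent to a core $H$, we apply Lemma~\ref{lem:local} with $X=H\cup\{u\}$, which costs $O(1)$ steps.

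We arrive at a colouring that agrees with $\beta$ on $G'$, in which all cores are warm. Each core induces a connected graph with a vertex of degree $3$. By Theorem~\ref{thm:quadratic}, it can be given its colours from $\beta$ in $O(1)$ steps, without affecting the other cores.
\end{proof}

\begin{remark}\label{rem:tight}
Let $G$ be any connected graph with maximum degree at least $3$. Put $L(v)=\{1,2,3\}$ if $\deg(v)\le2$, and $L(v)=\{1,\ldots,\deg(v)+2\}$ otherwise. Then all $L$-colourings are unfrozen, and arbitrary $3$-colourings of the threads extend to $G$. By the quadratic lower bound for paths~\cite{BJLPP}, the diameter is $\Omega(\sum_P|P|^2)$. It is also at least $n$: given $\alpha$, we can colour greedily in order of decreasing distance from a spare vertex while avoiding $\alpha(v)$ at every $v$. Thus Theorem~\ref{thm:list} determines, for every such graph, the largest diameter over all list assignments with $|L(v)|\ge\deg(v)+1$, up to a constant factor.
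\end{remark}

\section{Linear diameter with $d+3$ colours for treewidth $d$}\label{sec:treewidth}

In this section we prove Theorem~\ref{thm:treewidth}. We move both colourings to a common midpoint, working through the layers of a breadth-first search from the last to the first. Behind us we leave a buffer that absorbs all later changes within a bounded number of layers. Buffers were used for chordal graphs of bounded degree in~\cite{BB19}. Ours are pulled back from one fixed graph, which makes them independent of the degrees.

A graph of treewidth at most $d$ is a spanning subgraph of a chordal graph $H$ whose cliques have at most $d+1$ vertices. Throughout this section, neighbourhoods and distances between vertices are taken in $H$. We use two standard facts about chordal graphs.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:order} For every clique $K$, there is an ordering of $V(H)$ that starts with $K$, in which the earlier neighbours of each vertex form a clique.
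\item\label{c:clique} If $A$ is a nonempty connected set and $C$ is a component of $H-N[A]$, then $N(C)$ is a clique. (Two nonadjacent vertices of $N(C)$, joined by shortest paths through $A$ and through $C$, would give an induced cycle of length at least $4$.)
\end{enumerate}

The induction requires a more flexible statement than Theorem~\ref{thm:treewidth}. A \emph{$d$-instance} $(H,K,G,S)$ consists of a chordal graph $H$ whose cliques have at most $d+1$ vertices, a possibly empty clique $K$ called the \emph{root}, a spanning subgraph $G$ of $H$ with no edge inside $K$, and a set $S$ of $d+3$ colours. A \emph{colouring} of the instance is a proper colouring of $G$, which may use colours outside $S$. It is \emph{tidy} if every vertex outside $K$ has a colour in $S$ that appears on none of its neighbours in $H$. By~\ref{c:order} and greedy colouring, tidy colourings exist robustly:
\begin{equation}\label{eq:robust}
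\begin{minipage}{0.85\textwidth}
every assignment of colours to $K$ extends to a tidy colouring, even if one given colour is forbidden outside $K$.
\end{minipage}
\end{equation}

An instance has \emph{cost at most $t$} if every colouring can be turned into every tidy colouring that agrees with it on $K$, by recolouring only vertices outside $K$, only with colours from $S$, and each vertex at most $t$ times.

\begin{prop}\label{prop:cost}
For every $d\ge0$ there is a constant $f(d)$ such that every $d$-instance has cost at most $f(d)$.
\end{prop}

Theorem~\ref{thm:treewidth} follows with $C_d=2f(d)$. Indeed, take $K=\varnothing$ and $S=\{1,\ldots,d+3\}$, and move both colourings to the same tidy colouring.

We prove Proposition~\ref{prop:cost} by induction on $d$. If $d=0$, then $H$ has no edges and we can take $f(0)=1$. For the rest of the section, let $d\ge1$ and assume that $f(d-1)$ exists.

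\subsection{Instances of bounded radius}

To \emph{extend} a sequence of steps on a vertex set means to insert into it steps at other vertices.

\begin{lem}\label{lem:lift}
Consider an instance of cost at most $t$, a colouring $\alpha$, and a tidy colouring $\beta$. Any sequence of $q$ steps on $K$ that turns $\alpha|_K$ into $\beta|_K$ extends to a sequence from $\alpha$ to $\beta$ in which each vertex outside $K$ is recoloured at most $(q+1)t$ times, always with a colour from $S$.
\end{lem}

\begin{proof}
Before each step that gives a vertex of $K$ some colour $c$, move to a tidy colouring that avoids $c$ outside $K$. Such a colouring exists by~\eqref{eq:robust}. After the last step, move to $\beta$.
\end{proof}

For a vertex set $Y$ and a clique $K'\subseteq Y$, the \emph{subinstance} $(Y,K')$ is obtained by restricting $H$ and $G$ to $Y$, taking $K'$ as the root, and deleting the edges of $G$ inside $K'$.

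\begin{lem}\label{lem:glue}
Let $K\subseteq Y\subseteq V(H)$, and suppose that $N(C)$ is a clique for every component $C$ of $H-Y$. If $(Y,K)$ has cost at most $t$ and each $(N[C],N(C))$ has cost at most $t'$, where $t'\ge1$, then the whole instance has cost at most $((d+1)t+1)t'$.
\end{lem}

\begin{proof}
Take a suitable sequence for $(Y,K)$. It has at most $(d+1)t$ steps on each clique $N(C)$, and we extend it to each $C$ by Lemma~\ref{lem:lift}. These extensions do not interfere, as there are no edges between different components.
\end{proof}

An instance has \emph{radius at most $r$} if $K\ne\varnothing$ and every vertex is within distance $r$ of $K$.

\begin{lem}\label{lem:radius}
For every $r\ge1$ there is a constant $g(r)$, depending only on $d$ and $r$, such that every $d$-instance of radius at most $r$ has cost at most $g(r)$.
\end{lem}

\begin{proof}
First suppose that some $z\in K$ is adjacent to all other vertices. Let $\alpha$ be a colouring, and let $\beta$ be a tidy colouring that agrees with it on $K$. Choose $S'\subseteq S\setminus\{\alpha(z)\}$ of size $d+2$. Then $(H-z,K\setminus\{z\},G-z,S')$ is a $(d-1)$-instance. Move both $\alpha$ and $\beta$ to the same tidy colouring of this instance. These steps are valid in $G$, because none of them uses the colour of $z$. Now follow the first sequence and then the reverse of the second. The reversed sequence uses only colours from $S$, since $\beta$ is tidy. So the cost is at most $2f(d-1)$.

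Next suppose that the radius is at most $1$. Let $D\subseteq K$ be such that every vertex outside $K$ has a neighbour in $D$. We bound the cost by induction on $|D|$, which is at most $d+1$. If $D=\varnothing$, then $V(H)=K$ and there is nothing to do. Otherwise pick $z\in D$ and put $Y=N[z]$. The subinstance $(Y,K)$ is covered by the previous paragraph. For each component $C$ of $H-Y$, the set $N(C)$ is a clique by~\ref{c:clique}. Every vertex of $C$ has a neighbour in $D\cap N(C)$, and this set does not contain $z$. So the induction hypothesis applies to $(N[C],N(C))$, and Lemma~\ref{lem:glue} bounds the cost.

Finally, for $r\ge2$, apply Lemma~\ref{lem:glue} with $Y=N[K]$, using~\ref{c:clique}. Here $(Y,K)$ has radius at most $1$, and each $(N[C],N(C))$ has radius at most $r-1$.
\end{proof}

\subsection{Buffers}

From now on we name the colours so that $S=\{1,\ldots,d+3\}$, and we put
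$$
m=(d+1)(d+2),\qquad R=m+1.
$$
Let $T$ be the graph on the positive integers in which $a$ and $b$ are adjacent when $0<|a-b|\le d$. Write each vertex as $a=j(d+1)+p$ with $j\ge0$ and $1\le p\le d+1$. Call $a$ \emph{static} if $p<j$, and \emph{dynamic} otherwise. Define lists
$$
M(a)=\begin{cases}\{p\}&\text{if $a$ is static,}\\ \{j+1,\ldots,d+3\}&\text{if $a$ is dynamic.}\end{cases}
$$
The vertices $1,\ldots,d+1$ have the full list $S$, and all vertices larger than $m$ are static.

The next lemma says that arbitrary changes at the start of $T$ can be absorbed by its first $m$ vertices. It is the only place where $d+2$ colours would not suffice. It may be seen as an explicit counterpart of the fact that the homomorphism complex $\operatorname{Hom}(K_{d+1},K_{d+3})$ is simply connected~\cite{BK}.

\begin{lem}\label{lem:template}
Let $Q\subseteq\{1,\ldots,d+1\}$. Every $M$-colouring of $T[Q]$ extends to an $M$-colouring of $T$. If $\tau$ and $\tau'$ are $M$-colourings of $T$, then any sequence of $q$ steps through $M$-colourings of $T[Q]$ from $\tau|_Q$ to $\tau'|_Q$ extends to a sequence from $\tau$ to $\tau'$ with at most $2^m(q+1)$ steps.
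\end{lem}

\begin{proof}
Suppose that $a=j(d+1)+p$ is static, and let $b=j'(d+1)+p'$ be a neighbour of $a$. Then $p'\ne p$ and $j'\ge j-1\ge p$, so $p\notin M(b)$. Static vertices therefore impose no constraints, and we may ignore them.

Order the dynamic vertices by listing $Q$ first and the others in increasing order. We claim that each dynamic vertex $a=j(d+1)+p$ has at most $|M(a)|-2$ earlier dynamic neighbours. If $j=0$, it has at most $d$. If $j\ge1$, then $p\ge j$, so the $d$ earlier neighbours of $a$ include the $j-1$ static vertices $j(d+1)+p'$ with $1\le p'<j$. This leaves at most $d+1-j=|M(a)|-2$ dynamic ones, as claimed.

The first assertion follows by greedy colouring. For the second we use the standard argument from~\cite{CHJ,DFFV}, adding the dynamic vertices outside $Q$ one at a time. Whenever an earlier neighbour is about to take the current colour of the new vertex $a$, first move $a$ to another available colour. At the end, give $a$ the colour $\tau'(a)$. A sequence of length $\ell$ becomes one of length at most $2\ell+1$, and at most $m$ vertices are added.
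\end{proof}

Consider a $d$-instance of radius at most $R$, together with a proper colouring $\gamma$ of $H$ with the colours $1,\ldots,d+1$. For a vertex $v$ at distance $i\ge1$ from $K$, let $h(v)$ be the unique integer in $\{i,\ldots,i+d\}$ that is congruent to $\gamma(v)$ modulo $d+1$. If $u$ and $v$ are adjacent vertices outside $K$, then $h(u)$ and $h(v)$ differ by at most $d+1$ and are not congruent. So $h$ is a homomorphism from $H-K$ to $T$.

A tidy colouring $\varphi$ is \emph{relaxed} if, for every component $C$ of $H-N[K]$, there is an $M$-colouring $\tau_C$ of $T$ such that $\varphi=\tau_C\circ h$ on $N[C]$. A vertex $v$ at distance $R$ from $K$ has $h(v)>m$. Hence every relaxed colouring agrees with $\gamma$ on the vertices at distance $R$ from $K$.

\begin{lem}\label{lem:buffer}
There is a constant $b$, depending only on $d$, such that the following holds for every $d$-instance of radius at most $R$ and every choice of $\gamma$.
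\begin{enumerate}[label=(\alph*)]
\item Every assignment of colours to $K$ extends to a relaxed colouring.
\item Let $\varphi$ and $\varphi'$ be relaxed. Any sequence of $q$ steps on $K$ from $\varphi|_K$ to $\varphi'|_K$ extends to a sequence from $\varphi$ to $\varphi'$ in which each vertex outside $K$ is recoloured at most $b(q+1)$ times, always with a colour from $S$, and no vertex at distance $R$ from $K$ is recoloured.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be a component of $H-N[K]$. By~\ref{c:clique}, $N(C)$ is a clique of vertices at distance $1$ from $K$. So $h$ maps it bijectively onto a set $Q_C\subseteq\{1,\ldots,d+1\}$.

For (a), colour $N[K]$ tidily, using~\eqref{eq:robust}. For each $C$, the colours on $N(C)$ define an $M$-colouring of $T[Q_C]$. Extend it to an $M$-colouring $\tau_C$ by Lemma~\ref{lem:template}, and colour $C$ by $\tau_C\circ h$. The result is tidy because $h$ is a homomorphism.

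For (b), we may assume that $G$ contains all edges of $H$ that are not inside $K$, since $\varphi$ and $\varphi'$ are tidy. By Lemmas~\ref{lem:lift} and~\ref{lem:radius}, the given sequence extends to $N[K]$ so that each vertex of $N(K)$ is recoloured at most $(q+1)g(1)$ times. Throughout this sequence, each clique $N(C)$ has distinct colours from $S$. So the steps on $N(C)$ define a sequence of at most $(d+1)(q+1)g(1)$ steps on $T[Q_C]$. By Lemma~\ref{lem:template}, it extends to a sequence between the colourings of $T$ that describe $\varphi$ and $\varphi'$ on $N[C]$.

We carry out a step at a vertex $a$ of $T$ by making the same change at each vertex of the independent set $N[C]\cap h^{-1}(a)$. These steps are valid in $H[N[C]]$, again because $h$ is a homomorphism. They involve a vertex of $N(C)$ only when $a\in Q_C$, and then the step at that vertex is the one already prescribed. So we have only inserted steps inside $C$, and we can do this for all components independently. Static vertices of $T$ are never recoloured, so neither are the vertices at distance $R$ from $K$. We may take $b=2^m((d+1)g(1)+1)$.
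\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
The components of $H$ can be treated separately. If a component contains no vertex of $K$, add a new vertex that is joined in $H$, but not in $G$, to one vertex of the component. Give it a colour outside $S$ and make it the root. As $d\ge1$, this yields a $d$-instance. So we may assume that $H$ is connected and $K\ne\varnothing$.

Fix a proper colouring $\gamma$ of $H$ with the colours $1,\ldots,d+1$. Let $V_i$ be the set of vertices at distance $i$ from $K$, and write $V_{\le i}$ and $V_{\ge i}$ for the corresponding unions. For $j\ge0$ and a component $C$ of $H-V_{\le jR}$, the set $N(C)\subseteq V_{jR}$ is a clique. This is clear for $j=0$, and otherwise it follows from~\ref{c:clique} with $A=V_{\le jR-1}$. Call the subinstance
$$
\bigl(N[C]\cap V_{\le(j+1)R},\ N(C)\bigr)
$$
a \emph{$j$-piece}. Its vertices at distance $i$ from its root are exactly its vertices in $V_{jR+i}$, so it has radius at most $R$. Every vertex outside $K$ is a non-root vertex of exactly one piece. In all pieces, we define relaxed colourings with respect to $\gamma$.

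Let $\alpha$ be a colouring, and let $\beta$ be a tidy colouring that agrees with it on $K$. We construct the midpoint $\mu$ by starting from $\alpha|_K$ and applying Lemma~\ref{lem:buffer}(a) to the $j$-pieces for $j=0,1,2,\ldots$ in turn. Then $\mu$ is relaxed on every piece, and it agrees with $\gamma$ on $V_R,V_{2R},\ldots$.

We move from $\alpha$ to $\mu$ in stages, with the index $j$ of the stage decreasing to $0$. Before stage $j$, the current colouring will
\begin{itemize}
\item agree with $\alpha$ on $V_{\le(j+1)R}$;
\item be relaxed on every $(j+1)$-piece; and
\item agree with $\mu$ on $V_{\ge(j+2)R}$.
\end{itemize}
For $j$ large enough, $\alpha$ itself has these properties.

In stage $j$, choose for each $j$-piece a relaxed colouring that agrees with $\alpha$ on the root of the piece. For $j=0$, choose the restriction of $\mu$. By Lemma~\ref{lem:radius}, the chosen colouring can be reached within the piece by recolouring each non-root vertex at most $g(R)$ times. On the root of any $(j+1)$-piece, this produces a sequence of at most $(d+1)g(R)$ steps. That sequence ends with the colours of $\gamma$, which are also those of $\mu$. By Lemma~\ref{lem:buffer}(b), it extends to the $(j+1)$-piece so that the piece ends up coloured by $\mu$ and no vertex of $V_{(j+2)R}$ is recoloured. Every edge at a recoloured vertex is an edge of a $j$-piece or a $(j+1)$-piece that does not lie inside the root of that piece. So all these steps are valid in $G$. Afterwards the three properties hold with $j-1$ in place of $j$, and stage $0$ ends at $\mu$.

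A non-root vertex of a $j$-piece is recoloured only in stages $j$ and $j-1$. It is therefore recoloured at most
$$
t=g(R)+b\bigl((d+1)g(R)+1\bigr)
$$
times, always with a colour from $S$. The same procedure leads from $\beta$ to $\mu$, and its reverse uses only colours from $S$ because $\beta$ is tidy. Hence we can take $f(d)=2t$.
\end{proof}

\begin{remark}
The constant $C_d$ given by this proof grows very quickly with $d$. We do not know whether the diameter in Theorem~\ref{thm:treewidth} is at most $d^{O(1)}n$.
\end{remark}

\section*{Declaration of use of AI}
The proofs and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{BK}
E.~Babson and D.~N. Kozlov.
Complexes of graph homomorphisms.
\emph{Israel J. Math.}, 152, 2006.

\bibitem{BBFHMP}
V.~Bartier, N.~Bousquet, C.~Feghali, M.~Heinrich, B.~Moore, and T.~Pierron.
Recolouring planar graphs of girth at least five.
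\emph{SIAM J. Discrete Math.}, 37, 2023. arXiv:2112.00631.

\bibitem{BBH}
V.~Bartier, N.~Bousquet, and M.~Heinrich.
Recoloring graphs of treewidth 2.
\emph{Discrete Math.}, 344, 2021.

\bibitem{BB18}
M.~Bonamy and N.~Bousquet.
Recoloring graphs via tree decompositions.
\emph{European J. Combin.}, 69, 2018. arXiv:1403.6386.

\bibitem{BJLPP}
M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel, and D.~Paulusma.
Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs.
\emph{J. Comb. Optim.}, 27, 2014.

\bibitem{BB19}
N.~Bousquet and V.~Bartier.
Linear transformations between colorings in chordal graphs.
In \emph{27th Annual European Symposium on Algorithms (ESA)}, 2019.

\bibitem{BFHR}
N.~Bousquet, L.~Feuilloley, M.~Heinrich, and M.~Rabie.
Short and local transformations between $(\Delta+1)$-colorings.
arXiv:2203.08885, 2022.

\bibitem{BP}
N.~Bousquet and G.~Perarnau.
Fast recoloring of sparse graphs.
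\emph{European J. Combin.}, 52, 2016. arXiv:1411.6997.

\bibitem{CCC}
S.~Cambie, W.~Cames van Batenburg, and D.~W. Cranston.
Optimally reconfiguring list and correspondence colourings.
\emph{European J. Combin.}, 115, 2024.

\bibitem{CCCHK}
S.~Cambie, W.~Cames van Batenburg, D.~W. Cranston, J.~van den Heuvel, and R.~J. Kang.
Reconfiguration of list colourings.
arXiv:2505.08020, 2025.

\bibitem{CvB}
W.~Cames van Batenburg.
Large diameter for $(\Delta+2)$-colouring reconfiguration.
arXiv:2611.17022, 2026.

\bibitem{CHKW}
W.~Cames van Batenburg, P.~Haxell, R.~J. Kang, and R.~Wdowinski.
Supersaturation and reconfiguration diameter of independent transversals.
arXiv:2611.21966, 2026.

\bibitem{CHJ}
L.~Cereceda, J.~van den Heuvel, and M.~Johnson.
Connectedness of the graph of vertex-colourings.
\emph{Discrete Math.}, 308, 2008.

\bibitem{DFFV}
M.~Dyer, A.~D. Flaxman, A.~M. Frieze, and E.~Vigoda.
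Randomly coloring sparse random graphs with fewer colors than the maximum degree.
\emph{Random Structures Algorithms}, 29, 2006.

\bibitem{FJP}
C.~Feghali, M.~Johnson, and D.~Paulusma.
A reconfigurations analogue of Brooks' theorem and its consequences.
\emph{J. Graph Theory}, 83, 2016.

\bibitem{GLLMW}
R.~Gu, H.~Lei, Z.~Li, Y.~Ma, and S.~Wang.
Reconfiguration graphs of $K_{2,3}$-minor-free graphs.
arXiv:2605.31225, 2026.

\bibitem{WL}
Y.~Wang and M.~Lu.
Linear recoloring diameter of degenerate chordal graphs and bounded treewidth graphs.
Preprint, 2025.

\bibitem{ZL}
R.~Zheng and J.~Lu.
The diameter of recoloring graphs under a maximum average degree bound.
arXiv:2609.32688, 2026.

\end{thebibliography}

\end{document}
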